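\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\title[Invariant algebraic hypersurfaces]{Invariant algebraic hypersurfaces of non-dicritical vector fields in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Carnicer's solution of the Poincar\'e problem from the plane to every dimension. If a vector field of degree $d$ on $\PP^N$ has finitely many nilpotent stationary points and no dicritical divisor, then its invariant hypersurfaces, however singular, have degree at most $d+N$. Here a divisor is called dicritical when first integrals separate the fibres over its centre; for $N=2$ this is the usual notion. Examples in dimension three show that no bound exists if the finiteness condition is dropped, or if only non-invariant divisors are excluded. For a polynomial vector field of degree $m$ in $\C^n$, conditions at infinity suffice to bound the total degree of the irreducible semi--invariants by $m+n-1$. Under the eigenvalue condition of Kruff, Llibre, Pantazi and Walcher we show that the optimal bound is $m+n-2$ for all $n\ge3$ and $m\ge2$.

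{\bf AMS classification (2020):} 34A05, 34C45, 37F75, 32S65.
\end{abstract}

\maketitle

\section{Introduction}
Let
\begin{equation}\label{first}
\dot x=f(x)=f^{(0)}(x)+\cdots+f^{(m)}(x)
\end{equation}
be a polynomial system of degree $m\ge1$ in $\C^n$, $n\ge2$, written as a sum of homogeneous parts, and let $X_f$ be the corresponding derivation. A nonconstant polynomial $\phi$ with $X_f(\phi)=\lambda\phi$ for a polynomial $\lambda$ is a {\it semi--invariant} with {\it cofactor} $\lambda$. Poincar\'e's problem is to bound the degrees of the irreducible semi--invariants. Its projective version concerns the degree $k$ of a reduced hypersurface that is invariant for a vector field of degree $d$ on $\PP^N$.

Some hypothesis is needed, either on the hypersurface or on the vector field. For $N=2$, Cerveau and Lins Neto \cite{CLN} proved $k\le d+2$ for nodal curves. Carnicer \cite{Car} proved the same bound for arbitrary curves containing no dicritical stationary point. The first result has been carried over to all dimensions: Soares \cite{Soa} treated smooth hypersurfaces, and Brunella and Mendes \cite{BM} and Esteves \cite{Est} obtained $k\le d+N$ for normal crossings; see also \cite{EK}. We know of no extension of the second result to vector fields with $N\ge3$. The recent work of Cavalcante, Corr\^ea, Louren\c{c}o and Shahsavaripour \cite{CCLS}, which continues \cite{CLM}, gives $k\le d+N$ on the assumption that a sum of logarithmic residues is nonnegative, and recovers Carnicer's theorem for $N=2$.

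For system \eqref{first}, Walcher \cite{Wal} in the plane and Kruff, Llibre, Pantazi and Walcher \cite{KLPW} in general impose conditions on the stationary points at infinity only. Under an eigenvalue condition (property E) and a condition on invariant cones (property S), \cite[Theorem 1]{KLPW} bounds the product of the degrees of $n-1$ distinct irreducible semi--invariants by $(m^n-1)/(m-1)$. For $n=3$, and with one more hypothesis, \cite[Theorem 4]{KLPW} shows that there are finitely many irreducible semi--invariants. It bounds by $m+1$ the degree of each irreducible homogeneous semi--invariant of $f^{(m)}$.

The purpose of this paper is to prove Carnicer's theorem in every dimension (Theorem \ref{main}). The theorem contains both Carnicer's result and the normal crossing bound, and it allows degenerate and resonant stationary points. It yields the bound $m+n-1$ for the {\it sum} of the degrees of all irreducible semi--invariants of a system that is non-dicritical at infinity (Theorem \ref{affine}). Under property E alone the bound improves to $m+n-2$ for $n\ge3$, $m\ge2$, and this is optimal (Theorem \ref{thmE}). The use of logarithmic forms goes back to \cite{CLN,BM}, and restricting them to an invariant component is Brunella's approach to Carnicer's theorem \cite{Bru}. The new step is the treatment of the exceptional divisors of a resolution, in particular those lying over invariant subvarieties of positive dimension.

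Section \ref{prep} introduces dicritical divisors and gives criteria for their absence. Section \ref{bounds} contains the degree bounds. In Section \ref{three} we specialize to dimension three and show that the hypotheses cannot be omitted. The Appendix contains the proof of a lemma on first integrals and the construction of extremal vector fields.

\section{Preparations}\label{prep}

\subsection{Vector fields and stationary points at infinity}
Let $X$ be a smooth complex variety of dimension $N\ge2$. A {\it vector field} on $X$ is a nonzero section $v$ of $T_X$ twisted by a line bundle. Locally it is a derivation, defined up to a unit. On $\PP^N$ it has {\it degree} $d$ if the line bundle is $\cO(d-1)$. A closed subset is {\it invariant} if $v$ preserves its radical ideal. A stationary point is {\it nilpotent} if the linear part of $v$ there is nilpotent (possibly zero). The nilpotent stationary points form a closed set.

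System \eqref{first} extends to a vector field $v_f$ of degree $m$ on $\PP^n$, and the hyperplane $H$ at infinity is invariant. The stationary points on $H$ are the points $[z]$ with $f^{(m)}(z)=\gamma z$. If $m\gamma,\beta_1,\dots,\beta_{n-1}$ are the eigenvalues of $Df^{(m)}(z)$, then $v_f$ has at $[z]$ the eigenvalues
\begin{equation}\label{eig}
\mu_0=-\gamma,\qquad \mu_i=\beta_i-\gamma\quad(1\le i\le n-1),
\end{equation}
where $\mu_0$ belongs to the equation of $H$; see \cite[Lemma 5]{KLPW}. We assume throughout that not every point of $H$ is stationary. Following \cite{KLPW}, $f$ has {\it property E} if at every stationary point at infinity the $\mu_i$ are either linearly independent over $\Q$, or satisfy, up to a factor, exactly one rational relation, with all coefficients positive.

The following consequence of Bott's vanishing theorem is well known.

\begin{lemma}\label{bott}
Let $Z\subseteq X$ be a nonempty projective invariant set. Assume that some divisor $A$ supported on invariant hypersurfaces is ample on $Z$. Then $Z$ contains a stationary point.
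\end{lemma}
\begin{proof}
Components and singular loci of invariant sets are invariant, so a minimal nonempty closed invariant subset $Z_0\subseteq Z$ is smooth and irreducible. Suppose that $v$ has no zero on $Z_0$. Then $l=\dim Z_0\ge1$, and $v$ defines a regular foliation of codimension $l-1$ on $Z_0$. The action of $v$ on $\cO(A)$ is a holomorphic partial connection along this foliation. Bott's vanishing theorem \cite{BB} gives $A^l\cdot Z_0=0$, which contradicts ampleness.
\end{proof}

With $A=H$ one sees that every invariant cone of $f^{(m)}$ of positive dimension contains an invariant line. Thus property S of \cite{KLPW} always holds.

\subsection{Dicritical divisors}
A {\it divisor over $X$} is a prime divisor $E$ on a smooth variety $Y$ with a proper birational morphism $\pi:Y\to X$; we identify it with its valuation $\ord_E$. Its {\it centre} is $W=\pi(E)$, and $E$ is {\it exceptional} if $W$ has codimension at least two.

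Represent $v$ by a derivation near a point of $W$, and let $e$ be a local equation of $E$. Let $r_E$ be the order of $v$ along $E$ as a rational section of $T_Y(-\log E)$. Then
\begin{equation}\label{order}
\ord_E v(g)\ge\ord_E g+r_E\qquad\text{for all } g\in\C(X).
\end{equation}
The field $e^{-r_E}v$ restricts to a derivation $\partial_E$ of $\C(E)$, well defined up to a nonzero factor. One has $\partial_E=0$ exactly when $E$ is not invariant for the foliation induced on $Y$. In that case $e^{-r_E}v$ is a multiple of $e\,\partial/\partial e$ to leading order, so there is $c\in\C(E)^*$ with
\begin{equation}\label{euler}
\bigl(e^{-r_E}v(g)/g\bigr)\big|_E=c\cdot\ord_E g\qquad\text{for all } g\in\C(X)^*.
\end{equation}

\begin{definition}\label{dic}
An exceptional divisor $E$ with centre $W$ is {\em dicritical} if $\C(E)$ is algebraic over the field generated by $\C(W)$ and $\ker\partial_E$.
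\end{definition}

In other words, the rational first integrals on $E$ separate the points of a general fibre of $E\to W$, up to finite ambiguity. If $W$ is a point, this means $\partial_E=0$, which is the classical notion. In particular nothing changes for $N=2$.

Part (b) of the next lemma is known in the birational theory of foliations \cite{MP}.

\begin{lemma}\label{val}
Let $E$ be a divisor over $X$ with centre $W$.
\begin{enumerate}[(a)]
\item If $E$ is dicritical, then $r_E\ge0$, and hence $W$ is invariant.
\item If $r_E>0$, then $W$ consists of nilpotent stationary points.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $r_E<0$. Since $v$ preserves the local ring $\cO_{X,W}$, the derivation $\partial_E$ kills $\C(W)$. By Definition \ref{dic} it is therefore zero. Write $\operatorname{in}(g)\in\C(E)[e,e^{-1}]$ for the leading term of $g$, and put $\tau=e^{-r_E}/c$. If $0\ne g\in\cO_{X,W}$ has positive order, then by \eqref{euler} the element $v(g)\in\cO_{X,W}$ has smaller order, and
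\[
\operatorname{in}(g)=\tau\cdot\operatorname{in}(v(g))/\ord_Eg.
\]
By induction, every such leading term lies in $\C(W)\tau^j$ for some $j$. Hence $\C(E)=\C(W)$, which is impossible for an exceptional divisor. So $r_E\ge0$, and $W$ is invariant by \eqref{order}.

(b) Let $p\in W$. By \eqref{order}, $\ord_Ev^j(g)\ge j$ for all $g\in\cO_{X,p}$. In particular $p$ is stationary. If the linear part has a nonzero eigenvalue, there is a $g$ vanishing at $p$ such that every $v^j(g)$ is part of a coordinate system at $p$. Then the Jacobian of $\pi$ vanishes along $E$ to order at least $j-1$ for every $j$, which is absurd.
\end{proof}

\subsection{Criteria in terms of eigenvalues}
\begin{definition}
A stationary point $p$ with eigenvalues $\lambda_1,\dots,\lambda_N$ is {\em unmixed} if no relation $\sum k_i\lambda_i=0$ with integer coefficients has both a positive and a negative coefficient.

It is {\em tame} if there is a finite, possibly empty, sequence of blow-ups of points over $p$ such that all exceptional divisors are invariant and all stationary points over $p$ are unmixed. Here the lifted field is divided by its zeros and poles along the exceptional divisors.
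\end{definition}

Property E implies that all stationary points at infinity are unmixed. For $N=2$, an isolated stationary point is tame if and only if it is non-dicritical, by Seidenberg's reduction of singularities. Part (a) below is a variant of \cite[Lemma 3]{KLPW}.

\begin{lemma}\label{unmixed}
Let $p$ be an unmixed stationary point.
\begin{enumerate}[(a)]
\item There are formal coordinates at $p$, diagonalizing the linear part, in which the equation of every reduced invariant hypersurface is a unit times a product of distinct coordinates.
\item The point $p$ does not lie in the centre of a dicritical divisor.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\widehat\cO$ be the completion of $\cO_{X,p}$. In Poincar\'e--Dulac coordinates, $S=\sum\lambda_iy_i\,\partial/\partial y_i$ induces the semisimple part of $v$ on every jet space. Hence each $v$-stable submodule of $\widehat\cO^{\,l}$ is $S$-stable and is generated by eigenvectors of $S$. Since $p$ is unmixed, the monomials with a given eigenvalue are totally ordered by divisibility. So a nonzero eigenvector in $\widehat\cO$ is a monomial times a unit, and of two eigenvectors with the same eigenvalue one divides the other. A reduced equation stays reduced in $\widehat\cO$, and (a) follows.

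For (b), suppose that $E$ is dicritical with $p\in W$, and take a model on which $E$ is smooth. There is a $\varphi\in\ker\partial_E$ that is transcendental over $\C(W)$. Choose $a$ such that $\varphi=(g_0/h_0)|_E$ with $g_0,h_0\in\cO_{X,p}$ of order $a$. For $g$ of order at least $a$ put $\bar g=(g/e^a)|_E$, and let
\[
M=\{(g,h)\in\cO_{X,p}^2:\ \ord_Eg\ge a,\ \ord_Eh\ge a,\ \bar g=\varphi\bar h\}.
\]
This module is $v$-stable, because $r_E\ge0$ and $\partial_E\varphi=0$.

Fix $q\in E$ over $p$. For $(g,h)\in M\widehat\cO$, the elements $\bar g,\bar h$ are defined in $\widehat\cO_{E,q}$ and satisfy $\bar g=\varphi\bar h$. Since $\bar h_0\ne0$, some eigenvector $(g,h)\in M\widehat\cO$ has $\bar h\ne0$. One of $g,h$ divides the other, so $\varphi$ or $1/\varphi$ is the pull-back to $(E,q)$ of an element of $\widehat\cO$. Thus $d\varphi$ is linearly dependent on the differentials of functions on $W$, and $\varphi$ is algebraic over $\C(W)$. This is a contradiction.
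\end{proof}

\begin{proposition}\label{tame}
A tame point $p$ lies neither in the centre of a dicritical divisor nor on a curve of nilpotent stationary points.
\end{proposition}
\begin{proof}
Let $\sigma:X'\to X$ be the sequence of blow-ups. The strict transform of a curve of nilpotent stationary points through $p$ would contain a nilpotent stationary point over $p$. But unmixed points have distinct eigenvalues.

Let $E$ be dicritical with $p$ in its centre. The $\sigma$-exceptional divisors are invariant and have centre $p$, so $E$ is not one of them. Hence $E$ is exceptional over $X'$, and it is dicritical there as well. By Lemma \ref{val} its centre $W'\subset X'$ is invariant. Some $\sigma$-exceptional divisor is $\sigma$-ample, so $W'\cap\sigma^{-1}(p)$ contains a stationary point by Lemma \ref{bott}. This contradicts Lemma \ref{unmixed}(b).
\end{proof}

\subsection{Resolution and logarithmic forms}\label{res}
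Let $D\subset\PP^N$ be a reduced hypersurface. Functorial resolution provides a projective birational morphism $\pi:Y\to\PP^N$ with the following properties \cite[Chapter 3]{Kol}, \cite[\S4]{GKK}:
\begin{itemize}
\item $Y$ is smooth, $\pi$ is an isomorphism outside $D$, and $B=\pi^{-1}(D)_{\rm red}$ has simple normal crossings;
\item every local vector field tangent to $D$ lifts to a regular vector field tangent to $B$.
\end{itemize}
There is an effective divisor $A=\sum a_EE$, whose components are exactly the exceptional divisors of $\pi$, such that $-A$ is $\pi$-ample. The log discrepancies $\alpha_E$ are defined by
\[
K_Y+B=\pi^*(K_{\PP^N}+D)+\sum_{E\subseteq B}\alpha_EE,
\]
with $\alpha_E=0$ on the strict transform of $D$. Let $\Sigma(D)$ be the union of the centres of all $E$ with $\alpha_E<0$. This is the locus where $(\PP^N,D)$ is not log canonical. It contains no point at which $D$ has normal crossings.

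We use two facts about a smooth projective variety $Z$ of dimension $l\ge1$ with a simple normal crossing divisor $\Delta$.
\begin{enumerate}[(F1)]
\item A big line bundle admits no nonzero map to $\Omega_Z^{l-1}(\log\Delta)$. This is Bogomolov--Sommese vanishing \cite[Corollary 6.9]{EV}.
\item Global sections of $\Omega^j_Z(\log\Delta)$ are closed \cite[Corollaire 3.2.14]{Del}.
\end{enumerate}

\section{Invariant hypersurfaces of non-dicritical vector fields}\label{bounds}

\subsection{Carnicer's bound in arbitrary dimension}
We keep the notation of subsection \ref{res} and assume that $D$ is invariant for $v$. Then $r_E\ge0$ for every component $E$ of $B$. If $E$ is exceptional with centre $W$, we let $\Phi$ denote a connected component of a general fibre of $E\to W$. It is smooth of positive dimension, and $B_\Phi=(B-E)|_\Phi$ has simple normal crossings. The following lemma is proved in subsection \ref{app1}.

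\begin{lemma}\label{integrals}
If $E\subset B$ is exceptional, $r_E=0$, and $K_\Phi+B_\Phi$ is big, then $E$ is dicritical.
\end{lemma}

Let $F$ be an equation of $D$, of degree $k$. Contracting $v$ with the standard twisted volume form and dividing by $F$ gives a rational $(N-1)$-form $\eta$ with values in $\cO(d+N-k)$.

\begin{theorem}\label{main}
Let $v$ be a vector field of degree $d$ on $\PP^N$, $N\ge2$. Let $D$ be a reduced invariant hypersurface of degree $k$, and let $D_0$ be a component of $D$ on which $v$ does not vanish identically. Assume that
\begin{enumerate}[(i)]
\item $\Sigma(D)$ contains only finitely many nilpotent stationary points;
\item no dicritical divisor has a centre that lies in $\Sigma(D)$ and meets $D_0$.
\end{enumerate}
Then
\[
k\le d+N.
\]
If equality holds, the residue of $\eta$ along $D_0$ is closed. If moreover no dicritical divisor has its centre in $\Sigma(D)$, then $\eta$ is closed.
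\end{theorem}
\begin{proof}
1. Regard $\pi^*\eta$ as a twisted rational section of
\[
\Omega_Y^{N-1}(\log B)=T_Y(-\log B)\otimes\cO(K_Y+B).
\]
It is regular outside $B$, and its order along a component $E$ of $B$ is $\delta_E=\alpha_E+r_E$. Put
\[
G=\sum_{E\subseteq B}\delta_EE,\qquad \mathcal L=\cO_Y(G)\otimes\pi^*\cO(k-d-N).
\]
Then $\eta$ defines a map $\mathcal L\to\Omega_Y^{N-1}(\log B)$. Its residue along $E$ is a map
\[
\mathcal L|_E\to\Omega_E^{N-2}\bigl(\log (B-E)|_E\bigr),
\]
which at a general point is the contraction of $\partial_E$ with a volume form of $E$. Therefore (F1) gives:
\begin{equation}\label{key}
\text{if }\partial_E\ne0,\text{ then }\mathcal L|_E\text{ is not big.}
\end{equation}

2. We claim that $\delta_E\ge0$ for every component $E$ of $B$ whose centre meets $D_0$. This is clear if $E$ is not exceptional. Suppose that the claim fails. As in the usual proof of the negativity lemma, choose among the exceptional components whose centre meets $D_0$ one, $E$, for which $t=-\delta_E/a_E$ is maximal. Then $t>0$. Since $\alpha_E\le\delta_E<0$, the centre $W$ of $E$ lies in $\Sigma(D)$.

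The divisor $G+tA$ does not contain $E$. Its negative components, if there are any, have centres disjoint from $D_0$. These centres are points, because every subvariety of positive dimension meets $D_0$. So the negative components do not meet $\Phi$. Consequently
\[
G|_\Phi=(G+tA)|_\Phi+t(-A)|_\Phi
\]
is the sum of an effective and an ample $\Q$-divisor, and is big.

Suppose first that $W$ is a point. Then $\Phi=E$, and $\mathcal L|_E=\cO(G)|_E$ is big. By \eqref{key} we have $\partial_E=0$, so $E$ is dicritical. This contradicts (ii).

Suppose now that $\dim W>0$. By (i), $W$ does not consist of nilpotent stationary points. If a component $E'$ of $B$ meets $\Phi$, then its centre contains a general point of $W$, hence all of $W$. By Lemma \ref{val}(b), $r_{E'}=0$ for all such $E'$, including $E$. Thus $G=\sum\alpha_{E'}E'$ near $\Phi$, and adjunction gives
\[
K_\Phi+B_\Phi\sim(K_Y+B)|_\Phi\sim G|_\Phi .
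\]
This divisor is big, so $E$ is dicritical by Lemma \ref{integrals}. Again (ii) is contradicted, and the claim is proved.

3. Let $E_0$ be the strict transform of $D_0$. Since $v$ is tangent to $D_0$ and does not vanish identically there, we have $\delta_{E_0}=0$ and $\partial_{E_0}\ne0$. By step 2, $G$ is effective near $E_0$, so $G|_{E_0}$ is effective. If $k>d+N$, then $\pi^*\cO(k-d-N)$ is big on $E_0$, and hence so is $\mathcal L|_{E_0}$. This contradicts \eqref{key}.

If $k=d+N$, then $\pi^*\eta$ is an untwisted form, logarithmic near $E_0$. Its residue is a global logarithmic form on $E_0$ and is closed by (F2). Under the last hypothesis of the theorem, the argument of step 2 applies with the maximum taken over all exceptional components. Then $G\ge0$, and (F2) applies to $\pi^*\eta$ itself.
\end{proof}

Condition (i) holds whenever the stationary points are isolated. For normal crossing hypersurfaces both conditions are empty, and we recover the bound of \cite{BM,Est}. When $\Sigma(D)$ is finite, only the classical notion of dicriticality is involved.

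\begin{corollary}\label{isolated}
Let $v$ have degree $d$ on $\PP^N$ and vanish in codimension at least two. Let $D$ be a reduced invariant hypersurface with isolated singularities. If every exceptional divisor whose centre is a singular point of $D$ is invariant, then $\deg D\le d+N$.
\end{corollary}

For $N=2$ this is Carnicer's theorem.

\subsection{Degree bounds for semi--invariants}
\begin{definition}
System \eqref{first} is {\em non-dicritical at infinity} if $v_f$ has only finitely many nilpotent stationary points and no dicritical divisor has a centre meeting $H$.
\end{definition}

\begin{theorem}\label{affine}
Let $f$ be as in \eqref{first}.
\begin{enumerate}[(a)]
\item If all stationary points at infinity are tame, for instance unmixed, then $f$ is non-dicritical at infinity.
\item If $f$ is non-dicritical at infinity, then up to scalars it has only finitely many irreducible semi--invariants $\phi_1,\dots,\phi_s$, and
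\[
\sum_{i=1}^s\deg\phi_i\le m+n-1.
\]
\item If equality holds in (b), the cofactor $\lambda$ of $\phi=\phi_1\cdots\phi_s$ satisfies $\lambda^{(m-1)}=\dv f^{(m)}$. If in addition $v_f$ has no dicritical divisor at all, then $\lambda=\dv f$, that is, $1/\phi$ is a Jacobi multiplier.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) A curve of nilpotent stationary points would meet $H$. If the centre $W$ of a dicritical divisor meets $H$, then $W\cap H$ is invariant and contains a stationary point, by Lemmas \ref{val} and \ref{bott}. Proposition \ref{tame} excludes both possibilities.

(b) Let $\phi$ be a product of finitely many pairwise relatively prime irreducible semi--invariants. Apply Theorem \ref{main} with $D=\overline{\{\phi=0\}}\cup H$ and $D_0=H$. It gives $\deg\phi+1\le m+n$.

(c) Here $\eta=\phi^{-1}\iota_f(dx_1\wedge\cdots\wedge dx_n)$, and
\[
d\eta=\phi^{-1}(\dv f-\lambda)\,dx_1\wedge\cdots\wedge dx_n .
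\]
If this form is nonzero, its order along $H$ is $m-2-\deg(\dv f-\lambda)$. The residue of $\eta$ along $H$ is closed, so $d\eta$ has no pole there. Hence $\deg(\dv f-\lambda)\le m-2$. The second assertion says that $\eta$ is closed.
\end{proof}

\subsection{Vector fields with property E}
For these vector fields the bound $m+n-1$ can also be deduced from the normal crossing case, applied on $H$. We now show that it is never attained when $n\ge3$ and $m\ge2$.

\begin{theorem}\label{thmE}
Let $n\ge3$ and $m\ge2$, and let $f$ have property E. Then its irreducible semi--invariants $\phi_1,\dots,\phi_s$ satisfy
\[
\sum_{i=1}^s\deg\phi_i\le m+n-2.
\]
For all such $n$ and $m$ there is an $f$ with property E for which equality holds.
\end{theorem}
\begin{proof}
By Theorem \ref{affine} we only have to exclude that $\phi=\phi_1\cdots\phi_s$ has degree $r=m+n-1$. Assume that it does, and put $l=n-1$.

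Let $[z]$ be a stationary point at infinity, say with $z_1=1$. Let $\phi^*$ be the homogenization of $\phi$ divided by $x_1^r$. By Lemma \ref{unmixed}(a) there are formal coordinates $y_0,\dots,y_l$, belonging to the eigenvalues \eqref{eig}, such that $H=\{y_0=0\}$ and $\phi^*$ is a unit times $\prod_{i\in I}y_i$ for some $I\subseteq\{1,\dots,l\}$. The value at $[z]$ of the cofactor of $\phi^*$ equals both $\sum_{i\in I}\mu_i$ and $\lambda^{(m-1)}(z)-r\gamma$. By Theorem \ref{affine}(c),
\[
\lambda^{(m-1)}(z)=\dv f^{(m)}(z)=(m+n-1)\gamma+\sum_{i=1}^l\mu_i .
\]
Hence the sum of the $\mu_i$ with $i\in\{1,\dots,l\}\setminus I$ is zero. This relation does not involve $\mu_0$, so by property E it is empty.

Therefore the highest degree term $\psi$ of $\phi$, viewed as a form on $H=\PP^l$, has at every stationary point a tangent cone $w_1\cdots w_l$ with independent linear forms $w_i$. Choose $u\in\C^n$ on which none of these finitely many linear forms vanishes. For $0\le j<l$, the tangent cone of the directional derivative $\partial_u^j\psi$ is the elementary symmetric polynomial of degree $l-j$ in the $w_i/w_i(u)$. These $l$ cones have no common line. So every stationary point at infinity is an isolated intersection point, of multiplicity $l!$, of the hypersurfaces $\partial_u^j\psi=0$, whose degrees are $r,r-1,\dots,r-l+1$.

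By property E the stationary points at infinity are nondegenerate, so there are exactly $\sum_{i=0}^lm^i$ of them \cite[Lemma 5]{KLPW}. Bezout's inequality yields
\[
\sum_{i=0}^lm^i\le\binom{m+l}{l}=\sum_{i=0}^l\binom{m+i-1}{i}.
\]
But $\binom{m+i-1}{i}\le m^i$ for all $i$, with strict inequality for $i=2$. This contradiction proves the bound. Equality is attained by Proposition \ref{sharp}(a) below.
\end{proof}

\begin{remark}
Theorem 3 of \cite{KLPW} considers vector fields with properties E and S that have $\Q$-independent eigenvalues at some stationary point at infinity. It states that a Jacobi multiplier $\prod\phi_i^{-d_i}$ with nonzero rational exponents forces $\sum\deg\phi_i=m+n-1$. By Theorem \ref{thmE}, for $n\ge3$ and $m\ge2$ such vector fields have no multiplier of this kind.
\end{remark}

\subsection{Optimality}
Let $\ell_1,\dots,\ell_s$, $s\ge n$, be linear forms on $\C^n$, any $n$ of which are independent. Let $V$ be the space of homogeneous vector fields of degree $m$ that admit all $\ell_j$ as semi--invariants. ``Very general'' means outside countably many proper subvarieties. The following is proved in subsection \ref{app2}.

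\begin{proposition}\label{sharp}
Let $f\in V$ be very general.
\begin{enumerate}[(a)]
\item If $m\ge2$ and $s=m+n-2$, the eigenvalues at every stationary point at infinity are linearly independent over $\Q$.
\item If $s=m+n-1$, and if $m\ne2$ or $n\le3$, every stationary point at infinity is unmixed.
\end{enumerate}
\end{proposition}

Thus the bound in Theorem \ref{affine} is attained for every $n$ if $m\neq2$, and for $n\le3$ if $m=2$. We do not decide this for $m=2$, $n\ge4$. The bound in Theorem \ref{main} is attained for all $d\ge1$ and $N\ge2$. Indeed, for $n=N+1$, $m=d$ and $s=d+N$, a general element of $V$ induces a vector field on $\PP^N$ with $d+N$ invariant hyperplanes in general position.

\section{Dimension three}\label{three}
The results above take the following form in the setting of \cite[Theorem 4]{KLPW}. No condition on the reduction of $f^{(m)}$ is needed.

\begin{corollary}
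Let $f$ have degree $m\ge2$ on $\C^3$. The total degree of its irreducible invariant algebraic surfaces is at most $m+2$ if $f$ is non-dicritical at infinity, and at most $m+1$ if $f$ has property E. Both bounds are attained for every $m$.
\end{corollary}

We now show that the two hypotheses of Theorem \ref{main} are needed. The first example explains why Definition \ref{dic} must go beyond non-invariant divisors.

\begin{example}{\em
For positive integers $a,b$, the system
\[
\dot x=x,\qquad\dot y=\sqrt2\,y,\qquad\dot z=(a+b\sqrt2)\,z
\]
has the irreducible semi--invariant $x^ay^b-z$ of degree $a+b$. It has four stationary points in $\PP^3$, all nondegenerate.

Every exceptional divisor $E$ is invariant. Indeed, if $\partial_E=0$, then $r_E=0$ by Lemma \ref{val}. Applying \eqref{euler} to $x$ and $y$ gives $\ord_Ey/\ord_Ex=\sqrt2$, which is impossible. However, the blow-up of the $y$-axis with weights $(1,a)$ on $(x,z)$ produces a dicritical divisor, with first integral $x^ay^b/z$.}
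\end{example}

The second example has no dicritical divisor, and yet its invariant surfaces have unbounded degree. The use of hypergeometric polynomials follows the planar examples of Christopher and Llibre \cite{CL}.

\begin{example}{\em
Let $a$ be a negative integer, and let $b,c,\sigma,\tau$ be algebraically independent over $\Q$. Put $\kappa=\sigma(1-u)+\tau u$ and consider the quadratic system
\begin{align*}
\dot u&=u(1-u),\\
\dot x&=(1-u)y+\kappa x,\\
\dot y&=ab\,ux+\bigl((a+b)u+1-c\bigr)y+\kappa y.
\end{align*}
For $\kappa=0$ this is the hypergeometric equation, written for $(x,y)=(w,uw')$. That equation has the polynomial solution $P={}_2F_1(a,b;c;u)$ of degree $|a|$. Hence the Wronskian
\[
\phi=P(u)\,y-uP'(u)\,x
\]
is a semi--invariant of degree $|a|+1$. We have $P(0)=1$ and $P(1)=(c-b)_{|a|}/(c)_{|a|}\ne0$, so the roots of $P$ are nonzero and simple. Thus $\phi$ is irreducible.

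Blow up the line $W=\{u=0\}\cap H$ in $\PP^3$. The result $Y$ is a $\PP^2$-bundle over the $u$-line, and the exceptional divisor $E_W$ is invariant. The induced foliation is transverse to all fibres except the invariant ones over $u=0,1,\infty$. (At $\infty$ use the coordinates $1/u,\ x/u,\ y/u$.) Each of these fibres contains three stationary points. Up to a factor, their eigenvalues are
\[
(1,\alpha,\beta),\qquad(1,-\alpha,\beta-\alpha),\qquad(1,\alpha-\beta,-\beta),
\]
where $(\alpha,\beta)$ equals, respectively,
\[
(\sigma,\ \sigma+1-c),\qquad(-\tau,\ c-1-a-b-\tau),\qquad(a+1+\tau-\sigma,\ b+1+\tau-\sigma).
\]
All nine triples are linearly independent over $\Q$.

In particular, the foliation on $E_W$ has a stationary point with irrational eigenvalue ratio. So it has no nonconstant rational first integral, and $E_W$ is not dicritical. Any other dicritical divisor over $\PP^3$ would be dicritical over $Y$. The Picard group of $Y$ is generated by $E_W$ and an invariant fibre, so by Lemmas \ref{val} and \ref{bott} the centre in $Y$ would contain one of the nine points. This contradicts Lemma \ref{unmixed}(b).

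Thus there is no dicritical divisor. Only condition (i) fails: one has $r_{E_W}=1$, so $W$ consists of nilpotent stationary points.}
\end{example}

\section{Appendix}
\subsection{Proof of Lemma \ref{integrals}}\label{app1}
The idea is that a family of varieties with finite automorphism groups becomes trivial along a vector field that lifts to it. It is familiar from Buium's work \cite{Bui}; we give a direct argument.

\begin{enumerate}[1.]
\item Let $E\to\widetilde W\to W$ be the Stein factorization. Choose a dense open set $U\subseteq\widetilde W$ over which $v$ is represented by an ordinary vector field and the pairs $(\Phi_w,B_w)$, $w\in U$, form a smooth family with normal crossings and with $K_{\Phi_w}+B_w$ big. After shrinking $U$, the complete linear systems of a fixed power of $\cO(-A)$ embed the $\Phi_w$, algebraically in $w$, into a fixed space $\PP^M$. Let $E_U$ be the part of $E$ over $U$, and put $\Gamma=\mathrm{PGL}_{M+1}$.

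\item The stabilizer of $(\Phi_w,B_w)$ in $\Gamma$ is finite. Indeed, it acts faithfully on $\Phi_w$, so its Lie algebra embeds into the space of sections of $T_{\Phi_w}(-\log B_w)$. A nonzero section would be a nonzero map from $\cO(K_{\Phi_w}+B_w)$ to $\Omega^{\dim\Phi_w-1}_{\Phi_w}(\log B_w)$, which (F1) excludes.

\item Send $x\in\Phi_w$ to the triple $\theta(x)=([\Phi_w],[B_w],x)$ in the product of two Hilbert schemes with $\PP^M$. The closure $Z$ of $\Gamma\cdot\theta(E_U)$ is an irreducible $\Gamma$-variety. By Rosenlicht's theorem \cite{Ros}, there are finitely many $\Gamma$-invariant rational functions that are regular and separate the orbits on a dense invariant open subset of $Z$. This subset meets $\theta(E_U)$, so the functions pull back to $\varphi_1,\dots,\varphi_l\in\C(E)$. By step 2, the map $(\varphi_1,\dots,\varphi_l)$ is generically finite on a general $\Phi_w$. Hence $\C(E)$ is algebraic over $\C(W)(\varphi_1,\dots,\varphi_l)$.

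\item The lift of $v$ to $Y$ has a flow near the compact set $\Phi_w$ for small times. This flow covers the flow of $v$ and preserves every component of $B$, hence also $\cO(-A)$. It therefore maps $(\Phi_w,B_w)$ onto a nearby pair $(\Phi_{w'},B_{w'})$, and it does so by an element of $\Gamma$. So the $\varphi_i$ are constant along trajectories. Since $r_E=0$, this means $\partial_E\varphi_i=0$, and $E$ is dicritical.\qed
\end{enumerate}

\subsection{Proof of Proposition \ref{sharp}}\label{app2}
For $m=1$ the elements of $V$ are the diagonal linear fields, and the assertion is clear. Let $m\ge2$.

\begin{enumerate}[1.]
\item Stratify $\PP^{n-1}$ according to which of the $\ell_j$ vanish, and fix a stratum $S$ of dimension $e$. After renumbering, $x_i=\ell_i$ for $i\le n$ are coordinates, and exactly $x_{e+2},\dots,x_n$ vanish on $S$. Put $P=\ell_{n+1}\cdots\ell_s$. Then $V$ contains all fields $gPx_i\,\partial/\partial x_i$ and all multiples of the radial field that have degree $m$.

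For $[z]\in S$, the values $f(z)$ with $f\in V$ therefore fill the subspace $\C^{e+1}$ spanned by $S$. So
\[
Z=\{(f,[z])\in V\times S:\ f(z)\in\C z\}
\]
is a vector bundle over $S$, irreducible and of dimension $\dim V$. Given an integer vector $k\ne0$, the points of $Z$ at which the eigenvalues satisfy the relation $k$ in some order form a closed subset. If this subset is proper, it does not dominate $V$. It thus suffices to find, for each relation to be excluded, one point of $Z$ at which it fails in every order.

\item The eigenvalues at $[z]$ are $-\gamma$, the $n-1-e$ eigenvalues normal to $S$, and the $e$ eigenvalues tangent to $S$. By adding multiples of the radial field and the fields $gPx_i\,\partial/\partial x_i$ with $i>e+1$, we can give the first $n-e$ of these arbitrary values without changing the tangential ones.

\item In case (a) the coefficients $g$ of $Px_i\,\partial/\partial x_i$ are linear forms. Taking $i\le e$ and $g(z)=0$, we obtain every tangential linear part. So all spectra occur in $Z$, and (a) follows.

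\item In case (b) it suffices to realize every tangential spectrum with sum zero. Indeed, the only relations satisfied by all the resulting spectra are the multiples of a vector with entries $0$ and $1$. There is nothing to prove for $e\le1$, so let $e\ge2$.

Take $z=(\varepsilon,\dots,\varepsilon,1,0,\dots,0)$, with $e$ entries equal to a small $\varepsilon\ne0$. For $j>n$ write $\ell_j=\sum a_{ji}x_i$, and put $b_j=(a_{ji}x_i/\ell_j)_{i\le e}$ and $c_j=b_j(z)$. For a skew-symmetric $e\times e$ matrix $A_j$, consider
\[
P\sum_{i\le e}\bigl(A_j(b_j-c_j)\bigr)_i\,x_i\frac{\partial}{\partial x_i}.
\]
This is a polynomial field of degree $m$ that vanishes at $z$. It maps $\ell_j$ to $-\ell_j\cdot Pb_j^TA_jc_j$ and visibly preserves the other hyperplanes, so it lies in $V$. In the coordinates $\log x_1,\dots,\log x_e$ on $S$, its linear part at $[z]$ is $P(z)A_jQ_j$, where
\[
Q_j=\operatorname{diag}(c_j)-c_jc_j^T=\varepsilon\operatorname{diag}(a_{ji}/a_{j,e+1})_{i\le e}+O(\varepsilon^2).
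\]
By general position, $Q_{n+1}$ is invertible. For $e=2$ we therefore obtain every spectrum $(\mu,-\mu)$, which settles the case $n\le3$.

If $m\ge3$, the form $\ell_{n+2}$ is also available, and by general position $Q_{n+1}^{-1}Q_{n+2}$ has distinct eigenvalues. After a simultaneous congruence, $Q_{n+1}$ is the identity and $Q_{n+2}$ is diagonal with distinct entries. Then $A_{n+1}Q_{n+1}+A_{n+2}Q_{n+2}$ runs through all matrices with zero diagonal. Every complex matrix of trace zero is similar to such a matrix, and (b) follows.\qed
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BB} P. Baum, R. Bott, Singularities of holomorphic foliations, J. Differential Geom. 7 (1972), 279--342.
\bibitem{Bru} M. Brunella, Some remarks on indices of holomorphic vector fields, Publ. Mat. 41 (1997), 527--544.
\bibitem{BM} M. Brunella, L. G. Mendes, Bounding the degree of solutions to Pfaff equations, Publ. Mat. 44 (2000), 593--604.
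\bibitem{Bui} A. Buium, Differential Function Fields and Moduli of Algebraic Varieties, Lecture Notes in Math. 1226, Springer, 1986.
\bibitem{Car} M. Carnicer, The Poincar\'e problem in the nondicritical case, Ann. of Math. 140 (1994), 289--294.
\bibitem{CCLS} A. Cavalcante, M. Corr\^ea, F. Louren\c{c}o, E. Shahsavaripour, Excess logarithmic residues for foliations by curves and applications, arXiv:2604.25395.
\bibitem{CLN} D. Cerveau, A. Lins Neto, Holomorphic foliations in $\mathbb{CP}(2)$ having an invariant algebraic curve, Ann. Inst. Fourier 41 (1991), 883--903.
\bibitem{CL} C. Christopher, J. Llibre, A family of quadratic polynomial differential systems with invariant algebraic curves of arbitrarily high degree without rational first integrals, Proc. Amer. Math. Soc. 130 (2002), 2025--2030.
\bibitem{CLM} M. Corr\^ea, F. Louren\c{c}o, D. Machado, Log Baum--Bott residues for foliations by curves, arXiv:2411.04015.
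\bibitem{Del} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971), 5--57.
\bibitem{EV} H. Esnault, E. Viehweg, Lectures on Vanishing Theorems, Birkh\"auser, 1992.
\bibitem{Est} E. Esteves, The Castelnuovo--Mumford regularity of an integral variety of a vector field on projective space, Math. Res. Lett. 9 (2002), 1--15.
\bibitem{EK} E. Esteves, S. Kleiman, Bounding solutions of Pfaff equations, Comm. Algebra 31 (2003), 3771--3793.
\bibitem{GKK} D. Greb, S. Kebekus, S. Kov\'acs, Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties, Compos. Math. 146 (2010), 193--219.
\bibitem{Kol} J. Koll\'ar, Lectures on Resolution of Singularities, Princeton University Press, 2007.
\bibitem{KLPW} N. Kruff, J. Llibre, C. Pantazi, S. Walcher, Invariant algebraic surfaces of polynomial vector fields in dimension three, arXiv:1907.12536.
\bibitem{MP} M. McQuillan, D. Panazzolo, Almost \'etale resolution of foliations, J. Differential Geom. 95 (2013), 279--319.
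\bibitem{Ros} M. Rosenlicht, Some basic theorems on algebraic groups, Amer. J. Math. 78 (1956), 401--443.
\bibitem{Soa} M. Soares, The Poincar\'e problem for hypersurfaces invariant by one-dimensional foliations, Invent. Math. 128 (1997), 495--500.
\bibitem{Wal} S. Walcher, On the Poincar\'e problem, J. Differential Equations 166 (2000), 51--78.
\end{thebibliography}
\end{document}
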